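# Periodic layers for Allen–Cahn systems by a single minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuel, Liu and Oliver-Bonafoux proved that an Allen–Cahn system with two nondegenerate minimizing heteroclinics has, for every large $L$, an $L$-periodic transition layer that is not one-dimensional. Their proof uses the mountain pass theorem and an analysis of noncompact Palais–Smale sequences. We give a short, self-contained proof by the direct method: we truncate the energy of the one-dimensional slices from below at a level $h$, and minimize over both the map and $h$. The heteroclinics need not be nondegenerate, and the solution has minimal period $L$.

## 1. Introduction

We study the system

$$\Delta u=\nabla V(u),\qquad u=u(x,y):\mathbb R^2\to\mathbb R^k. \tag{1}$$

The energies in two dimensions and in one dimension are

$$E(u;\Omega)=\int_\Omega \tfrac12|\nabla u|^2+V(u),\qquad J(q;I)=\int_I\tfrac12|q'|^2+V(q).$$

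We write $J(q)=J(q;\mathbb R)$, with $J(q)=+\infty$ if $q\notin H^1_{\rm loc}$. For wells $\sigma,\sigma'\in\Sigma:=V^{-1}(0)$, put

$$m(\sigma,\sigma')=\inf\{J(q):\ q(-\infty)=\sigma,\ q(+\infty)=\sigma'\}.$$

We make two assumptions.

**(A)** $V\in C^2(\mathbb R^k)$ is nonnegative, $\Sigma$ is finite, and $D^2V$ is positive definite on $\Sigma$. Moreover $\liminf_{|z|\to\infty}V(z)>0$, and $|\nabla V(z)|\le C(1+|z|^p)$ for some $C,p\ge1$.

**(B)** There are distinct wells $\sigma^-,\sigma^+$ such that $m:=m(\sigma^-,\sigma^+)$ is attained by exactly two maps $w_1,w_2$ up to translation, and

$$m<m(\sigma^-,\sigma)+m(\sigma,\sigma^+)\qquad\text{for all }\sigma\in\Sigma\setminus\{\sigma^-,\sigma^+\}. \tag{2}$$

Let $\Lambda_L=(-L/2,L/2)\times\mathbb R$. Functions of $y$, such as $w_i$, are also regarded as functions of $(x,y)$.

**Theorem.** *Assume (A) and (B). There are constants $L_\star$ and $K$ such that, for every $L\ge L_\star$, system (1) has a solution $u\in C^2(\mathbb R^2;\mathbb R^k)$ with the following properties.*

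1. *$u$ is even and periodic in $x$, with minimal period $L$. In particular $u_x\not\equiv0$.*
2. *$u-w_1\in H^1(\Lambda_L)$. In particular $\int_{\Lambda_L\cap\{\pm y>R\}}|u-\sigma^\pm|^2\to0$ as $R\to\infty$.*
3. *$E(u;\Lambda_L)\le mL+2K$.*

### Previous results

Solutions joining translates of $w_1$ and $w_2$ as $x\to\pm\infty$ were found by Alama, Bronsard and Gui [1] and by Schatzman [8]; see also Smyrnelis [9].

Solutions periodic in $x$ were constructed by Alessio [2] for symmetric double-well potentials, and by Alessio and Montecchiari [4] for asymmetric ones. Their method, which goes back to [3], prescribes the conserved Hamiltonian and not the period. Fusco, Gronchi and Novaga [7] obtained every large period, assuming that $w_1,w_2$ are nondegenerate and are exchanged by a reflection symmetry of $V$.

The best previous result for prescribed period is Theorem 1 of Bethuel, Liu and Oliver-Bonafoux [5], which needs no symmetry. It has five hypotheses. Of these, (H1)–(H3) imply (A), and (H4) implies (B). The last is the nondegeneracy condition

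$$\ker\Big(-\frac{d^2}{dy^2}+D^2V(w_i)\Big)=\mathbb R\,w_i',\qquad i=1,2. \tag{H5}$$

The conclusion is that, for all large $L$, there is an $L$-periodic $C^2$ solution with finite energy on $\Lambda_L$, with the limits $\sigma^\pm$ in the sense of item 2, and with $u_x\not\equiv0$. They call it a *pseudo-profile*.

### What is new

The theorem above contains [5, Theorem 1]. It also removes (H5), which does not follow from the other hypotheses (Section 5), and it identifies the minimal period.

The main contribution is the proof. The argument in [5] requires mountain pass estimates, Caccioppoli inequalities for approximate solutions, a decomposition of Palais–Smale sequences, a Pohozaev argument to exclude homoclinic pieces, and a spectral gap to exclude one-dimensional solutions. We replace all of these by one minimization, of

$$F(u,h)=\int_0^{L/2}\Big(\tfrac12\|u_x(x,\cdot)\|_{L^2}^2+\max\{J(u(x,\cdot)),\,h\}\Big)\,dx.$$

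The two end slices must lie near translates of $w_1$ and $w_2$ respectively, and have energy at most $h$. Thus no competitor is one-dimensional. Because $h$ is free, the truncation turns out to be inactive at a minimizer, which then solves (1) with Neumann conditions.

Viewing $u$ as a curve between two parts of a sublevel set of $J$, and cutting it at exit and entry times, comes from [2, 3]. We use the weak $L^2$ topology as in [9]. The new step is to fix the length and minimize over the level.

Beyond basic facts on Sobolev spaces, we quote only interior elliptic regularity, in this form: *every weak $H^1_{\rm loc}$ solution of (1) on a planar open set is $C^2$.* Indeed, (A) and the Sobolev embedding give $\nabla V(u)\in L^s_{\rm loc}$ for all $s<\infty$. Hence $u\in W^{2,s}_{\rm loc}\subset C^1$ for $s>2$, and Schauder theory applies.

The two lemmas we use are classical, and we prove both.

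## 2. One-dimensional preliminaries

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R;\mathbb R^k)$. Fix $r,c>0$ such that the closed balls $\overline B(\sigma,r)$, $\sigma\in\Sigma$, are disjoint and

$$c|z-\sigma|^2\le V(z)\le c^{-1}|z-\sigma|^2\qquad\text{on }\overline B(\sigma,r).$$

Since $\frac12|q'|^2+V(q)\ge\sqrt{2V(q)}\,|q'|$, crossing a shell $\{r/2\le|z-\sigma|\le r\}$ costs at least some fixed energy $\kappa>0$. So if $I$ is a half-line with endpoint $y_0$, then

$$|q(y_0)-\sigma|\le \frac r2\ \text{ and }\ J(q;I)<\kappa\quad\Longrightarrow\quad\int_I|q-\sigma|^2\le c^{-1}J(q;I), \tag{3}$$

because $q$ cannot leave $B(\sigma,r)$ on $I$.

If $J(q)<\infty$, then $\operatorname{dist}(q(y),\Sigma)\to0$ along some sequence $y\to+\infty$, and likewise at $-\infty$. Thus (3) applies to both tails. It follows that $q$ has limits in $\Sigma$, with $q-q(\pm\infty)\in H^1(\mathbb R_\pm)$. The finite-energy connections from $\sigma^-$ to $\sigma^+$ are therefore exactly the finite-energy elements of the affine space

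$$X=w_1+L^2(\mathbb R;\mathbb R^k),$$

which we equip with the $L^2$ distance. This space is translation invariant, and $J\ge m$ on it.

The functional $J$ is sequentially weakly lower semicontinuous on $X$. Indeed, a weakly convergent sequence of bounded energy converges weakly in $w_1+H^1$ and locally uniformly, so Fatou's lemma applies to the potential term.

Let $\mathcal C_i\subset X$ be the set of translates of $w_i$. The following fact is standard; compare [1, 8].

**Lemma 1.** *If $q_n\in X$ and $J(q_n)\to m$, then $\operatorname{dist}(q_n,\mathcal C_1\cup\mathcal C_2)\to0$.*

*Proof.* It suffices to prove this along a subsequence. Translate $q_n$ so that $0$ is the first point where $|q_n-\sigma^-|=r$. A subsequence converges weakly in $H^1_{\rm loc}$ and locally uniformly to some $q$. We have $|q(0)-\sigma^-|=r$, and $|q-\sigma^-|\le r$ on $\mathbb R_-$. Hence $0<J(q)\le m$ and $q(-\infty)=\sigma^-$.

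Let $\sigma=q(+\infty)$. For large $R$ and then large $n$, join $\sigma$ to $q_n(R)$ linearly on $[R-1,R]$ and follow $q_n$ afterwards. This gives

$$m(\sigma,\sigma^+)\le J(q_n;[R,\infty))+C|q_n(R)-\sigma|^2.$$

Add $J(q_n;(-\infty,R])$ to both sides, let $n\to\infty$, and then let $R\to\infty$. We obtain

$$J(q)+m(\sigma,\sigma^+)\le m.$$

Since $J(q)>0$, we have $\sigma\ne\sigma^-$. Since $J(q)\ge m(\sigma^-,\sigma)$, inequality (2) forces $\sigma=\sigma^+$. Thus $J(q)=m$ and $q\in\mathcal C_1\cup\mathcal C_2$.

Put $\delta_R=J(q;\{|y|\ge R\})$. Lower semicontinuity on $[-R,R]$ gives

$$\limsup_n J(q_n;\{|y|\ge R\})\le m-J(q;[-R,R])=\delta_R.$$

For large $R$ and then large $n$, (3) therefore applies to both tails of $q_n$ and of $q$. With uniform convergence on $[-R,R]$, this yields $\limsup_n\|q_n-q\|^2\le4\delta_R/c$. Let $R\to\infty$. ∎

The curve $s\mapsto w_i(\cdot-s)$ is continuous in $X$. It leaves every bounded set as $|s|\to\infty$, because $\sigma^-\neq\sigma^+$. So every bounded sequence in $\mathcal C_i$ has a subsequence converging in $\mathcal C_i$. In particular,

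$$3\rho:=\operatorname{dist}(\mathcal C_1,\mathcal C_2)=\operatorname{dist}(w_1,\mathcal C_2)>0.$$

The sets

$$N_i=\{q\in X:\operatorname{dist}(q,\mathcal C_i)\le\rho\},\qquad i=1,2,$$

are disjoint and translation invariant. They are also sequentially weakly closed. Indeed, if $q_n\in N_i$ and $q_n\rightharpoonup q$, then nearest points to $q_n$ in $\mathcal C_i$ subconverge to some $w\in\mathcal C_i$, and $\|q-w\|\le\rho$.

By Lemma 1 there is $\varepsilon>0$ such that

$$\{q\in X:J(q)\le m+\varepsilon\}\subset\operatorname{int}N_1\cup\operatorname{int}N_2. \tag{4}$$

Finally, set

$$K=\tfrac12\|w_2-w_1\|^2+\int_0^1\big[J((1-t)w_1+tw_2)-m\big]\,dt,\qquad L_\star=2\max\{1,K/\varepsilon\}.$$

Here $K<\infty$, because $w_i-\sigma^\pm\in H^1(\mathbb R_\pm)$ and $V$ is at most quadratic near the wells.

## 3. Proof of the theorem

Let $L\ge L_\star$, $\ell=L/2$ and $\Omega=(0,\ell)\times\mathbb R$. For $u\in w_1+H^1(\Omega)$, write $u(x)=u(x,\cdot)$.

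The space $H^1(\Omega)$ embeds continuously in $C([0,\ell];L^2)$. So $x\mapsto u(x)$ is a continuous curve in $X$, and $x\mapsto J(u(x))$ is lower semicontinuous. Weak convergence in $H^1(\Omega)$ implies weak convergence of every slice, and

$$\|u(x)-u(0)\|^2\le\ell\int_\Omega|u_x|^2. \tag{5}$$

Call a pair $(u,h)\in(w_1+H^1(\Omega))\times\mathbb R$ *admissible* if

$$u(0)\in N_1,\qquad u(\ell)\in N_2,\qquad J(u(0))\le h,\qquad J(u(\ell))\le h.$$

We minimize

$$F(u,h)=\int_0^\ell\Big(\tfrac12\|u_x(x)\|^2+\max\{J(u(x)),h\}\Big)\,dx$$

over admissible pairs. Note that $F(u,h)\ge E(u;\Omega)$ and $F(u,h)\ge\ell h\ge \ell m$.

### Step 1. A minimizer exists

The pair $u(x)=w_1+\min\{x,1\}(w_2-w_1)$, $h=m$ is admissible and has $F=\ell m+K$. Take a minimizing sequence $(u_n,h_n)$ with $F(u_n,h_n)\le\ell m+K$. Then

$$m\le h_n\le m+K/\ell\le m+\varepsilon.$$

Translate $u_n$ in $y$ so that $\|u_n(0)-w_1\|\le\rho$. By the energy bound and (5), $u_n-w_1$ is bounded in $H^1(\Omega)$. Along a subsequence, $u_n\rightharpoonup u$ and $h_n\to h$.

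The pair $(u,h)$ is admissible, since the $N_i$ are weakly closed and $J$ is weakly lower semicontinuous. By lower semicontinuity of $\int_\Omega|u_x|^2$ and Fatou's lemma in $x$, it is a minimizer. It satisfies $h\le m+\varepsilon$ and $F(u,h)\le\ell m+K$.

### Step 2. Normalizing the minimizer

The sets

$$Z_i=\{x\in[0,\ell]:u(x)\in N_i,\ J(u(x))\le h\}$$

are compact and disjoint, with $0\in Z_1$ and $\ell\in Z_2$. By (4), their union is $\{x:J(u(x))\le h\}$. Put $b=\min Z_2$ and $a=\max(Z_1\cap[0,b])$. Then $a<b$ and

$$J(u(x))>h\qquad\text{for }a<x<b. \tag{6}$$

Replace $u(x)$ by $u(a)$ on $[0,a]$ and by $u(b)$ on $[b,\ell]$. These two slices have energy at most $h$, so they lie in $w_1+H^1(\mathbb R)$ and the new pair is admissible. On

$$P=[0,a]\cup[b,\ell]$$

the integrand of $F$ is now $h$, its least possible value. So the new pair is still a minimizer.

Sliding the middle piece in $x$ lengthens one constant piece, shortens the other, and leaves $F$ unchanged. We may therefore also assume that $a=\ell-b$. By (4), $u(0)\in\operatorname{int}N_1$ and $u(\ell)\in\operatorname{int}N_2$.

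### Step 3. The first variation

For $q$ of finite energy and $\psi\in C_c^\infty(\mathbb R;\mathbb R^k)$, write

$$J'(q)\psi=\int_{\mathbb R} q'\cdot\psi'+\nabla V(q)\cdot\psi.$$

Fix $\varphi\in C_c^\infty(\mathbb R^2;\mathbb R^k)$, which need not vanish on $\partial\Omega$. The energy $J(u(x))$ is finite for almost every $x$ and for every $x\in P$. For such $x$,

$$g_t(x):=\frac{J(u(x)+t\varphi(x))-J(u(x))}{t}\ \longrightarrow\ g(x):=J'(u(x))\varphi(x)\qquad\text{as }t\downarrow0.$$

If $\varphi$ is supported in $\{|y|\le R\}$ and $0<t\le1$, then

$$|g_t(x)|\le C\int_{-R}^R(1+|u_y|+|u|^p)\,dy.$$

The right side is in $L^1(0,\ell)$ by the Sobolev embedding.

Let $\eta>\max\{g(0),g(\ell)\}$. For small $t>0$ the pair $(u+t\varphi,h+t\eta)$ is admissible, because its end slices stay in $N_1$ and $N_2$, and $g_t(0),g_t(\ell)<\eta$. Consider the quotient

$$\frac{\max\{J(u(x))+tg_t(x),\,h+t\eta\}-\max\{J(u(x)),h\}}{t}.$$

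Its absolute value is at most $|g_t(x)|+|\eta|$. For almost every $x\in(a,b)$ it tends to $g(x)$, by (6). On $P$ it is at most $\max\{g_t(x),\eta\}$.

Divide the inequality $F(u+t\varphi,h+t\eta)-F(u,h)\ge0$ by $t$ and let $t\downarrow0$, using dominated convergence. Then let $\eta\downarrow\max\{g(0),g(\ell)\}$. We get

$$0\le\int_\Omega u_x\cdot\varphi_x+\int_a^b g(x)\,dx+\int_P\max\{g(x),g(0),g(\ell)\}\,dx. \tag{7}$$

For comparison, the usual first variation of the energy is

$$E'(u)\varphi:=\int_\Omega\nabla u\cdot\nabla\varphi+\nabla V(u)\cdot\varphi=\int_\Omega u_x\cdot\varphi_x+\int_0^\ell g(x)\,dx. \tag{8}$$

### Step 4. The constant pieces have length zero

Suppose that $a=\ell-b>0$. There are two cases.

*Case 1: neither $u(0)$ nor $u(\ell)$ is a critical point of $J$.* In this case we can lower the level. Choose $\psi_1,\psi_2\in C_c^\infty(\mathbb R;\mathbb R^k)$ with

$$J'(u(0))\psi_1=J'(u(\ell))\psi_2=-1.$$

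Choose $\chi\in C_c^\infty((-a,a))$ with $0\le\chi\le1$ and $\chi(0)=1$, and take

$$\varphi(x,y)=\chi(x)\psi_1(y)+\chi(\ell-x)\psi_2(y).$$

Since $\varphi=0$ for $x\in[a,b]$ and $u_x=0$ for $x\in P$, the first two terms in (7) vanish. Moreover,

$$g(x)=-\chi(x)-\chi(\ell-x)\ge-1=g(0)=g(\ell).$$

So (7) reads $0\le-2\int_0^a\chi$, which is false.

*Case 2: one of them is critical.* By symmetry, assume that $J'(u(0))=0$. If $\varphi$ is supported in $G=(0,b)\times\mathbb R$, then $g=0$ on $P$. Applying (7) to $\pm\varphi$ and using (8) gives $E'(u)\varphi=0$.

Thus $u$ and the $x$-independent map $u(0)$ are both weak solutions of (1) on $G$, hence $C^2$ solutions. Their difference $v$ vanishes on $(0,a)\times\mathbb R$. Since $\nabla V$ is locally Lipschitz, on each compact subset of $G$ we have $|\Delta v|\le M|v|$ for some $M$.

By classical unique continuation (Lemma 2 below), $v=0$ on $G$. Letting $x\uparrow b$ gives $u(b)=u(0)$. This is impossible, since $u(0)\in N_1$ and $u(b)\in N_2$.

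Hence $a=0$ and $b=\ell$.

### Step 5. Reflection

Now $P$ has measure zero. So (7) and (8), applied to $\pm\varphi$, give

$$E'(u)\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^2;\mathbb R^k). \tag{9}$$

Extend $u$ to be even and $2\ell$-periodic in $x$. The traces match, so the extension is in $H^1_{\rm loc}(\mathbb R^2)$. Reflecting and translating the test function shows that the analogue of (9) holds on each strip $(j\ell,(j+1)\ell)\times\mathbb R$, $j\in\mathbb Z$. Summing over $j$, we see that $u$ is a weak solution of (1) on $\mathbb R^2$, hence a $C^2$ solution.

By construction, $u-w_1\in H^1(\Lambda_L)$ and

$$E(u;\Lambda_L)\le2F(u,h)\le mL+2K.$$

For $0<x<\ell$ we have $J(u(x))>h\ge J(u(0))$ by (6), and $u(\ell)\in N_2$. So $u(x)\ne u(0)$ for $0<x\le\ell$. Since $u(L-x)=u(x)$, the same holds for $0<x<L$. Thus the minimal period is $L$. ∎

## 4. Unique continuation

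The following textbook fact goes back to Carleman [6]. For completeness we include the standard proof, which uses Carleman's weights and the commutator identity familiar from Hörmander's $\bar\partial$ estimates.

**Lemma 2.** *Let $G\subset\mathbb R^2$ be open and connected, and let $v\in C^2(G;\mathbb R^k)$. Suppose that on each compact subset of $G$ we have $|\Delta v|\le M|v|$ for some $M>0$. If $v$ vanishes on a nonempty open set, then $v\equiv0$.*

*Proof.* Let $U$ be an open disc with $\overline U\subset G$, such that $v$ vanishes near its centre. By connectedness it suffices to show that $v=0$ on every such $U$. We may assume $U=\{|\zeta|<R\}$, where $\zeta=(x,y)$. Let $M$ be the constant for $\overline U$, and for $n\ge1$ put

$$D=\partial_x+i\partial_y,\qquad\phi=M|\zeta|^2-n\log(|\zeta|/R).$$

On $\mathbb R^2\setminus\{0\}$, the operator $T=e^\phi De^{-\phi}=D-(D\phi)$ has formal adjoint $T^*=-\bar D-(\bar D\phi)$, and

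$$T^*T-TT^*=2\Delta\phi=8M.$$

Hence $\int e^{2\phi}|Df|^2\ge8M\int e^{2\phi}|f|^2$ for $f\in C_c^\infty(\mathbb R^2\setminus\{0\};\mathbb C)$, and by density for $f\in C^1_c(\mathbb R^2\setminus\{0\};\mathbb C)$. Conjugation gives the same inequality for $\bar D$. Since $\Delta=\bar DD$,

$$\int e^{2\phi}|\Delta f|^2\ge64M^2\int e^{2\phi}|f|^2\qquad\text{for }f\in C_c^2(\mathbb R^2\setminus\{0\}).$$

Apply this to the components of $\chi v$, where $\chi\in C_c^\infty(G)$ equals $1$ on $U$. Using $|\Delta v|\le M|v|$ on $U$, we get

$$63M^2\int_Ue^{2\phi}|v|^2\le\int_{G\setminus U}e^{2\phi}|\Delta(\chi v)|^2.$$

As $n\to\infty$ the right side stays bounded, while $e^{2\phi}\uparrow\infty$ on $U\setminus\{0\}$. So $v=0$ on $U$. ∎

## 5. A potential for which (H5) fails

This section is not part of the proof. It shows that the theorem covers potentials excluded from [5]. We modify the example in the appendix of that paper. On $\mathbb R^3$ let

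$$\Phi(z)=\tfrac12z_1(3-|z|^2),\qquad V(z)=\tfrac12|\nabla\Phi(z)|^2+(|z|^2-1)^2+z_3^4.$$

The wells are $\sigma^\pm=(\pm1,0,0)$, where $D^2V=\operatorname{diag}(17,1,1)$. So (A) holds.

For a finite-energy connection $q$ from $\sigma^-$ to $\sigma^+$, completing the square gives

$$J(q)=2+\int_{\mathbb R}\tfrac12|q'-\nabla\Phi(q)|^2+(|q|^2-1)^2+q_3^4.$$

If the integral vanishes, then $|q|=1$, $q_3=0$ and $q_1'=1-q_1^2$. So $q$ is a translate of one of the maps

$$w_{1,2}(y)=(\tanh y,\ \pm\operatorname{sech}y,\ 0).$$

Conversely, the integral vanishes for these two maps. Thus (B) holds.

Along $w_i$ we have $\partial_{13}V=\partial_{23}V=0$ and $\partial_{33}V=1-2\operatorname{sech}^2y$. Since $\operatorname{sech}''=\operatorname{sech}-2\operatorname{sech}^3$, the kernel in (H5) contains $(0,0,\operatorname{sech}y)$, which is not a multiple of $w_i'$.
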